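# Universal stopping and disappearance of chemical waves in a narrowing canal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arrest of a chemical wave in a slowly narrowing capillary is analyzed for a class of three-dimensional activator–inhibitor equations with an immobile inhibitor. The square-root velocity law of Kitahata et al. is proved to hold down to a distance of order $a^{-1/3}$ from the stopping point, where $a$ is the gradient of the radius. Within this distance the wave converges, as $a\to0$, to a single profile with no free parameter. The crest of this profile never passes the stopping point, approaches it with a velocity linear in the remaining distance, and fades exponentially.

## Introduction

Signals in a nerve cell travel along dendrites whose thickness changes from place to place, and this geometry can decide whether a signal arrives [1]. Waves in the Belousov–Zhabotinsky (BZ) reaction offer a simpler setting in which to ask how a signal fails.

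Kitahata, Aihara, Mori, and Yoshikawa observed the slowing, stopping, and disappearance of a BZ wave in a glass cone of radius $r=a(x_0-x)$ [2]. They attributed this to the uptake of protons by the wall and proposed the velocity law
$$v=v_0\,(1-\tilde b/r)^{1/2}.\tag{1}$$
As they pointed out, its derivation applies a formula for steady plane waves to a wave that is not steady. This step is most doubtful near the stopping point, where the width of the steady wave diverges. Equation (1) also contains no amplitude, so it cannot describe the disappearance.

Waves in confined or graded media have been studied from several directions. Nabika and co-workers controlled the velocity of chemical waves through the shape of a microchannel [3]. Martens et al. [4] and Berestycki et al. [5] analyzed the blocking of bistable fronts in channels with inert walls. Freidlin [6] and Evans and Souganidis [7] determined the large-scale motion of autocatalytic fronts in slowly varying media. Freidlin and Spiliopoulos extended this theory to narrow domains with reactive walls [8]. Such limits locate a front on the scale of the whole medium and do not resolve its arrest. Goh et al. did resolve the layer in which the growth rate changes sign, for stationary and rigidly dragged Allen–Cahn fronts [9]. To our knowledge, the entry of a freely running wave into this layer, and its death there, have not been determined.

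Here we solve this problem for a class of two-variable models in the full three-dimensional tube. We derive the law (1) with an error bound, find where it fails, and obtain the universal law that replaces it.

## Model

The capillary is the region $|y|<r(\varepsilon x)$, with $x\in\mathbb R$ and $y\in\mathbb R^2$. The function $r(s)$ is smooth, bounded with all its derivatives, and bounded away from zero. A cone joined smoothly to two cylinders has $r'=-1$ on its conical part and $\varepsilon=a$.

The activator $u$ diffuses and produces an immobile inhibitor $w$:
$$u_t=D\Delta u+uR(\varepsilon x,u,w),\qquad w_t=u,\qquad D\partial_nu+\kappa u=0\ \text{ on the wall}.\tag{2}$$
Here $\kappa\ge0$. Initially $w=0$ and $u=u_0(x)$, where $u_0\ge0$ is smooth, compactly supported, nonzero, and independent of $\varepsilon$. The rate $R(s,u,w)$ is smooth. It is bounded with all its derivatives, uniformly in $s$, when $(u,w)$ is bounded. We assume:

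**(H1)** $R_u\le0$. The derivative $R_w(s,0,w)$ is negative, uniformly in $s$ for bounded $w$. For some $w_1$, $\sup_sR(s,0,w_1)<0$.

The lowest transverse mode and its net growth rate are
$$\varphi(s,y)=J_0(j|y|/r),\qquad g(s)=R(s,0,0)-Dj^2/r^2,\tag{3}$$
where $j$ is the smallest nonnegative root of $jJ_1(j)=(\kappa r/D)J_0(j)$. The effect of narrowing is expressed by:

**(H2)** $g$ is nonincreasing, $g(s_*)=0$ for some $s_*>0$, and $g'<0$ on $[0,s_*]$.

For example, let HBrO$_2$ be produced at a rate proportional to the remaining ferroin and to the effective proton concentration of Ref. [2]. Including disproportionation and a first-order loss gives
$$R=k\,e^{-2kw/c_f}-2k_4u-k_d,\qquad k=k_\infty(1-b/r).\tag{4}$$
Here $c_f$ is the initial ferroin concentration, $0<k_d<k_\infty$, and $\inf r>b$. For $\kappa=0$ we get $g=(k_\infty-k_d)(1-\tilde b/r)$ with $\tilde b=bk_\infty/(k_\infty-k_d)$. Both hypotheses hold if the wave starts in a cone that narrows through $r=\tilde b$.

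## Results

Define the local velocity, the stopping point, and the nominal stopping time by
$$v(x)=2\sqrt{Dg(\varepsilon x)},\qquad x_s=s_*/\varepsilon,\qquad t_s=\int_0^{x_s}\frac{dx}{v(x)}.\tag{5}$$
For the example (4), $v$ is exactly (1). The scales of the arrest are
$$\ell=\left(\frac{D}{\varepsilon|g'(s_*)|}\right)^{1/3},\qquad t_0=\frac{\ell^2}{D},\qquad \xi=\frac{x-x_s}{\ell},\qquad\tau=\frac{t-t_s}{t_0}.\tag{6}$$

**Theorem 1 (slowing).** *There are constants $\theta,K,C>0$ with the following property. Let $T(x)$ be the first time at which $w(x,0,t)=\theta g(\varepsilon x)$. For small $\varepsilon$ and $K\ell\le x\le x_s-K\ell$,*
$$\left|T(x)-\int_0^x\frac{dx'}{v(x')}\right|\le\frac{C\ell}{v(x)}.\tag{7}$$

The leading term is of the classical type [6–8]. The uniformity of the error down to $x_s-K\ell$ is what leads to the main result.

**Theorem 2 (stopping).** *The equation*
$$U_\tau=U_{\xi\xi}-\xi U-U^2,\qquad(\xi,\tau)\in\mathbb R^2,\tag{8}$$
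*has exactly one solution that satisfies, for some $K>0$,*
$$0\le U\le K(1+\max(-\xi,0)),\qquad U_\tau\ge0,\tag{9a}$$
$$U\ge|\xi|/K\qquad\text{if }\tau\le-K,\ \xi\le-\tau^2-K,\tag{9b}$$
$$U\le K\tau^2e^{-|\tau|(\xi+\tau^2-K)}\qquad\text{if }\tau\le-K,\ \xi\ge-\tau^2+K.\tag{9c}$$
*Put $P=U_\tau$ and $q=-\frac12R_w(s_*,0,0)\int\varphi^3dy\big/\!\int\varphi^2dy$, with the integrals taken at $s=s_*$. There is $\bar s<s_*$ such that, for every $\tau_1\in\mathbb R$,*
$$\sup_{x\ge\bar s/\varepsilon,\ y,\ \tau\ge\tau_1}\left|qt_0^2\,u(x,y,t)-\varphi(\varepsilon x,y)P(\xi,\tau)\right|\to0\qquad(\varepsilon\to0).\tag{10}$$
*Also, $qt_0w-\varphi U\to0$ uniformly on bounded sets of $(\xi,\tau)$.*

Thus the kinetics and the wall enter only through explicit constants and the mode $\varphi$. The initial stimulus does not enter at all, even as a time shift.

To describe the final stage, let $S$ be the unique solution of
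$$S''=\tfrac12(S^2-\xi^2),\qquad S\ge|\xi|,\qquad S-|\xi|\to0\quad(|\xi|\to\infty).\tag{11}$$
This stationary equation is known from the work of Holmes and Spence [10] and from the $A+B\to C$ reaction front of Gálfi and Rácz [11]. Let $\mu_0<\mu_1$ be the two lowest eigenvalues of $H=-\partial_\xi^2+S$, and let $\chi_0>0$ be its ground state.

**Theorem 3 (disappearance).** *For all $\tau$ and all $\xi>0$, $P(\xi,\tau)<P(-\xi,\tau)$, and every global maximum of $P(\cdot,\tau)$ lies in $\xi<0$. There is $c_0>0$ such that*
$$e^{\mu_0\tau}P(\cdot,\tau)\to c_0\chi_0\quad\text{uniformly as }\tau\to\infty,\tag{12}$$
*and $\chi_0$ is even. For large $\tau$ the crest $\xi_p(\tau)$ is unique. For some $c_1>0$,*
$$\xi_p\sim-c_1e^{-(\mu_1-\mu_0)\tau},\qquad \frac{d\xi_p}{d\tau}\sim(\mu_1-\mu_0)|\xi_p|.\tag{13}$$
*The eigenvalues satisfy $1.01<\mu_0<1.89$ and $2.33<\mu_1<3.15$.*

In the original units, the velocity of the crest of the limiting profile is finally
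$$v\simeq(\mu_1-\mu_0)\,\frac{x_s-x}{t_0}.\tag{14}$$
Equation (1) therefore gives the correct stopping point. Its square-root approach to that point, completed in finite time, is replaced by an exponential approach.

## Discussion

We first prove the theorems and then return to the experiment. By rescaling time and $\varepsilon$ we may take $D=1$ and $g'(s_*)=-1$. Put
$$\delta=\varepsilon^{1/3},\qquad f=R(\varepsilon x,0,0),\qquad\Gamma=(g^2+\delta^4)^{1/2},\qquad G=g+\Gamma+\delta^2,$$
with $g=g(\varepsilon x)$. Then $\ell=\delta^{-1}$, $t_0=\delta^{-2}$, and $g=-\delta^2\xi+O(\delta^4\xi^2)$. The function $G$ is comparable to $\max(g,0)+\delta^2$. The first $x$-derivatives of $\Gamma$ and $G$ are $O(\delta^3)$, and the second are $O(\delta^4)$. The constants $c,C>0$ are independent of the small parameter $\varepsilon$.

**Treatment of the wall.** Let $\psi=|y|^2-r^2$ and $\varrho=(1+\varepsilon^2r'^2)^{1/2}$. On the wall,
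$$\partial_nx=-\varepsilon r'/\varrho,\qquad\partial_n\psi=2r\varrho,\qquad(\partial_n+\kappa)\varphi(\varepsilon x,y)=\varepsilon^2b_1(\varepsilon x)\varphi,$$
where $b_1$ and its derivatives are uniformly bounded. Hence the functions
$$z=x+\frac{\varepsilon r'\psi}{2r\varrho^2},\qquad\Phi=\varphi\exp\left(-\frac{\varepsilon^2b_1\psi}{2r\varrho}\right)$$
satisfy $\partial_nz=0$ and $(\partial_n+\kappa)\Phi=0$. Every function $\Phi A(z,t)$ therefore obeys the wall condition exactly.

We have $c\le\Phi\le C$ and $(\Delta+f)\Phi=(g+O(\varepsilon^2))\Phi$. The quantities $z-x$, $\Delta z$, $\nabla\Phi\cdot\nabla z$, and $|\nabla z|^2-1$ are all $O(\varepsilon)$. With $\mathcal N=\partial_t-\Delta-f$, this gives
$$\mathcal N[\Phi A]=\Phi\,[A_t-A_{zz}-g(\varepsilon z)A+E],\qquad|E|\le C\varepsilon(|A|+|A_z|+|A_{zz}|).\tag{15}$$

**Bounds on the concentrations.** System (2) has no comparison principle. We integrate it in time, a device familiar from spatial epidemic models [12], and obtain
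$$w_t=\Delta w+F-J+u_0,\tag{16}$$
where
$$F=\int_0^wR(\varepsilon x,0,w')\,dw',\qquad J=\int_0^tu\,[R(\varepsilon x,0,w)-R(\varepsilon x,u,w)]\,dt'\ge0.$$
The function $w$ obeys the same wall condition as $u$.

By (H1), a large constant is an upper barrier, so $w\le C$. It follows that $-Cw^2\le F-fw\le-cw^2$, and hence $\mathcal Nw\le-cw^2+u_0$. By (15), $\mathcal N[\Phi G(z)]\ge-CG^2$, and also $u_0\le CG^2$. A large multiple of $\Phi G$ is thus an upper barrier, and
$$w\le CG\le C\Gamma.\tag{17}$$

To control $J$, note that $p=u/\Phi$ solves the Neumann problem
$$p_t=\Phi^{-2}\nabla\cdot(\Phi^2\nabla p)+(g+O(\varepsilon)+R-f)\,p .$$
Map the tube onto a square prism by a uniformly bi-Lipschitz map, and reflect repeatedly across the faces. This gives a divergence-form equation on $\mathbb R^3$. Its weight and principal coefficients are time-independent, with ellipticity bounds independent of $\varepsilon$. We use three standard facts about such equations, valid at every length scale $\rho$ [13,14].

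- A nonnegative subsolution is at most $C$ times its mean over the preceding cylinder of radius $\rho$ and duration $\rho^2$.
- A solution $p$ with source $h$ has scaled Hölder norm at most $C(\sup|p|+\rho^2\sup|h|)$ in the half-size cylinder.
- The fundamental solution has a Gaussian lower bound.

Take $\rho=\Gamma(x)^{-1/2}$. On this cylinder, $w$ and the zeroth-order coefficient are at most $C\Gamma(x)$. Away from the support of $u_0$, extend $u$ by zero to $t<0$. The only cylinders that are then inadmissible have $|x|\le C$ and $t\le C$, where $u\le C$ directly.

Since $\int u\,dt=w$, the first fact gives $u\le C\Gamma^2$. The second then gives, for some $\alpha\in(0,1)$,
$$|u(t)-u(t')|\le C\Gamma^2(\Gamma|t-t'|)^\alpha .$$
If $u(t)=\eta\Gamma^2$ at some point, then $u\ge\eta\Gamma^2/2$ there during a preceding time $c\eta^{1/\alpha}/\Gamma$. Therefore $w\ge c\Gamma\eta^{1+1/\alpha}$. Equivalently, $u\le C\Gamma^2(w/\Gamma)^\nu\le C\Gamma w^\nu$, where $\nu=\alpha/(1+\alpha)$.

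On bounded ranges of $x$, the third fact gives $w\ge c$ for $t\ge1$, which covers the inadmissible cylinders. Since $w$ increases in time and $J\le Cw\sup_{t'\le t}u$, we conclude that for $t\ge1$
$$u\le C\Gamma^2,\qquad 0\le J\le C\Gamma w^{1+\nu},\qquad\mathcal Nw\ge-C\Gamma^{1-\nu}w^{1+\nu}.\tag{18}$$

**Proof of Theorem 1.** We enclose the wave between two moving barriers. Barriers of width $\varepsilon^{-1/3}$ also occur in time-dependent media [15,16].

For a constant $\beta\geq1$, let $X_\pm(t)$ solve
$$X'=2\lambda,\qquad\lambda=(g(\varepsilon X)\pm\beta\delta^2)^{1/2}.$$
Then $\lambda'=\varepsilon g'(\varepsilon X)$. Suppose the path starts at a bounded time and position. For $x\le x_s-K\ell$ with $K$ large, the time at which it reaches $x$ differs from $\int_0^xdx'/v$ by at most
$$C+C\delta^2\int_0^xg^{-3/2}dx'\le\frac{C\ell}{v(x)}.\tag{19}$$
With $\zeta=z-X$ and $A=e^{-\lambda\zeta}B(\zeta,t)$, direct differentiation gives
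$$A_{zz}+gA-A_t=e^{-\lambda\zeta}\left[B_{\zeta\zeta}-B_t+(g(\varepsilon z)-\lambda^2+\lambda'\zeta)B\right].\tag{20}$$

*Upper barrier.* Start $X_+$ at $t=0$ to the right of the support of $u_0$, and take $B=M\lambda^2$ on $\zeta\ge0$. While $X_+\le x_s$ we have $\lambda\ge\delta$. Since $g$ is nonincreasing, (20) is at most $(C-\beta)\delta^2A$. For large $\beta$, (15) then gives $\mathcal N[\Phi A]\ge0$. For large $M$, (17) gives $\Phi A\ge w$ at $\zeta=0$. By comparison,
$$w\le C\lambda^2e^{-\lambda(z-X_+)}\qquad(z\ge X_+(t),\ X_+(t)\le x_s).\tag{21}$$

*Lower barrier.* Let $X_-(1)=0$, with a new $\beta$, and follow this path while $\lambda\ge\delta$. On $0<\gamma\zeta<\pi$ take
$$B=m\sin^2(\gamma\zeta),\qquad\gamma=\max(t^{-1/2},\delta),\qquad m=m_0\gamma^2(\gamma/\lambda)^n .$$
With $\omega=\cot\gamma\zeta$, expression (20) divided by $A$ is at least
$$2\gamma^2(\omega^2-1)-\pi\gamma^2|\omega|-(n+2)\frac{\gamma'}{\gamma}+(\beta-Cn-C)\delta^2 .$$
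Here we used $|\gamma'|\le\gamma^3/2$, $\varepsilon\zeta\le\pi\delta^2$, and $|\lambda'/\lambda|\le C\delta^2$.

Two losses must be subtracted. The error in (15) satisfies $|E|/A\le C\varepsilon(1+\gamma^2\omega^2)$. On the support we have $\Gamma\le C_\beta\lambda^2$ and $\gamma\le C\lambda$, so the nonlinear loss rate in (18) is at most
$$C_\beta m_0^\nu\lambda^2(\gamma/\lambda)^{(n+2)\nu}\le\gamma^2,$$
provided $(n+2)\nu\ge2$ and $m_0$ is small. What remains is at least
$$-C\gamma^2-(n+2)\gamma'/\gamma+(\beta-Cn)\delta^2,$$
with $C$ independent of $n$ and $\beta$.

For $t<\delta^{-2}$ we have $-\gamma'/\gamma=\gamma^2/2$, and afterwards $\gamma=\delta$. The remainder is therefore nonnegative if we choose first $n$ large, then $\beta$ large, and then $m_0$ small. A small $m_0$ also ensures $\Phi A\le w$ at $t=1$. Hence $w\ge\Phi A$.

*Growth behind the lower barrier.* Fix $x\in[K\ell,x_s-K\ell]$ and put $\lambda_0=g(\varepsilon x)^{1/2}$. The ratio $\lambda_0/\delta$ is large when $K$ is large. At the time when $X_-=x-8/\lambda_0$, the lower barrier gives
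$$w\ge c\lambda_0^2(\delta/\lambda_0)^{n+4}\qquad\text{on }|z-x|\le2\pi/\lambda_0 .$$
On this interval $g\ge\frac78\lambda_0^2$ and $\Gamma\le C\lambda_0^2$. By (15) and (18), the function $\Phi\,m_1(t)\cos^2(\lambda_0(z-x)/4)$ is a subsolution if $m_1'\le\lambda_0^2m_1/2$ and $m_1\le c\lambda_0^2$. Its amplitude can thus reach $c\lambda_0^2$ within a time $C\lambda_0^{-2}\log(\lambda_0/\delta)\le C\ell/v(x)$. Together with (19), this gives a constant $\theta>0$ such that
$$w(x,y,t)\ge\theta g(\varepsilon x)\qquad\text{for all $y$ and }t\ge\int_0^x\frac{dx'}{v}+\frac{C\ell}{v(x)}.\tag{22}$$

Conversely, $\lambda^2e^{-\lambda\zeta}$ decreases in $\lambda$ when $\lambda\zeta\ge2$. As long as $X_+\le x-K'\ell$, estimate (21) therefore gives $w\le Cg(\varepsilon x)e^{-K'}$. This is less than $\theta g(\varepsilon x)$ for large $K'$. By (19), it remains so until the time $\int_0^xdx'/v-C\ell/v(x)$. This proves (7). ∎

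**Proof of Theorem 2.** We construct $U$ as a limit, prove its uniqueness, and then make the convergence uniform.

*The limit.* By (17), (18), and the Hölder estimate at scale $\ell$, the functions $q\delta^{-2}w/\Phi$ and $q\delta^{-4}u/\Phi$ are locally bounded and equicontinuous in $(\xi,\delta y,\tau)$. The cross section shrinks to a point in these variables. Along a subsequence, the two functions converge locally uniformly to some $U(\xi,\tau)$ and to $U_\tau$.

On bounded sets of $(\xi,\tau)$, (16)–(18) give
$$\mathcal Nw=\tfrac12R_w(s_*,0,0)w^2+o(\delta^4).$$
Multiply this by $\Phi$ times a test function of $(\delta(z-x_s),\tau)$ and integrate. Both $w$ and this multiplier obey the wall condition, so Green's formula has no boundary term. Using (15) and the definition of $q$, we obtain (8) in the limit. By parabolic regularity, $U$ is smooth.

Property (9a) follows from (17) and $u\ge0$. The time $\int_0^xdx'/v$ corresponds in the limit to $\tau=-|\xi|^{1/2}$. Thus (22) gives $U\ge c|\xi|$ for $\xi\le-K$ and $\tau>-|\xi|^{1/2}+C|\xi|^{-1/2}$, which implies (9b).

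The path $X_+$ converges to a solution of $d\xi/d\tau=2(\beta-\xi)^{1/2}$, that is, to $\xi=\beta-(\tau-\tau_*)^2$. By (19), its time of passage through $\xi$ differs from $-|\xi|^{1/2}$ by $O(|\xi|^{-1/2})$ as $\xi\to-\infty$. Hence $\tau_*=0$ and $\lambda/\delta\to|\tau|$. Now (21) gives (9c).

*Uniqueness.* We use the sliding method [17], with shifts in time. The comparisons below involve solutions and coefficients of at most linear growth, for which the maximum principle holds [18].

Let $U$ and $\tilde U$ satisfy (8) and (9). Fix $h>0$ and put
$$V(\xi,\tau)=\tilde U(\xi,\tau+2h),\qquad\Xi=-(\tau+h)^2,\qquad\mathcal E=e^{(\tau+h)(\xi-\Xi)}.$$
The curve $\xi=\Xi$ lies about $2h|\tau|$ ahead of the front of $U$, and as far behind the front of $V$. By (9), there is $\tau_2$ such that for $\tau\le\tau_2$
$$V\ge1\ \text{ and }\ U\le CV\quad(\xi\le\Xi),\qquad U\le\eta(\tau)\mathcal E\quad(\xi\ge\Xi).$$
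Here $\eta\le1$, and $\eta\to0$ as $\tau\to-\infty$. In particular, $U\le V$ on the curve.

Take $\tau_3<\tau_2$. To the left of the curve, $(1+Ce^{-(\tau-\tau_3)})V$ is a supersolution of (8), because $V\ge1$. To the right, $V+\eta(\tau_3)\mathcal E$ is a supersolution, because
$$\mathcal E_\tau-\mathcal E_{\xi\xi}+\xi\mathcal E=2(\xi-\Xi)\mathcal E\ge0 .$$
Each dominates $U$ on its own side at time $\tau_3$, and also on the curve. Letting $\tau_3\to-\infty$ gives $U\le V$ for $\tau\le\tau_2$, and then for all $\tau$. Letting $h\to0$ and exchanging the two solutions gives $U=\tilde U$. Consequently the whole family converges as $\varepsilon\to0$. By the strong maximum principle, $U>0$ and $P>0$.

*Uniformity.* Let $\mathcal L=\partial_t-\Delta-R(\varepsilon x,0,w)$. Then
$$\mathcal Lu\le0,\qquad\mathcal Lw\ge cw^2-C\Gamma w^{1+\nu},\qquad\mathcal L\Phi\ge-(g+C\varepsilon)\Phi .$$
Fix $\tau_1$ and consider $x\ge s_1/\varepsilon$ and $\tau\ge\tau_1$, where $0<s_1<s_*$.

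For $\xi$ below a large negative constant, (22) gives $w\ge\theta\Gamma/2$. We choose $s_1$ close to $s_*$, independently of $\tau_1$, so that $\Gamma$ is small there and $\mathcal Lw\ge c\Gamma^2$. On the rest of $\xi\le1$ the same inequality follows from local convergence and $U>0$. For $\xi\ge1$ we have $\mathcal L\Phi\ge c\Gamma$ and $\mathcal Lw\ge-C\Gamma\delta^{2+2\nu}$. Hence, for a small constant $\eta>0$, the function $B=w+\eta\delta^2\Phi$ satisfies
$$\mathcal LB\ge c\Gamma B,\qquad c\delta^2\le B\le C\Gamma.\tag{23}$$

Put $\sigma=\tau-\tau_1$ and $\Lambda=\Gamma(z)/\delta^2$, and define
$$B_i=\delta^2\Phi e^{-h_i},\qquad h_1=\sigma+\Lambda\,\frac{\sigma-1}{\sigma+1},\qquad h_2=\delta(z-s_1/\varepsilon).$$
Each $h_i$ satisfies $|h_t|+h_z^2+|h_{zz}|\le C\Gamma$, so (15) gives $\mathcal LB_i\ge-C\Gamma B_i$. The geometric mean $M_i=B^{1-\vartheta}B_i^\vartheta$ obeys the wall condition. By convexity of the squared gradient,
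$$\frac{\mathcal LM_i}{M_i}\ge(1-\vartheta)\frac{\mathcal LB}{B}+\vartheta\frac{\mathcal LB_i}{B_i}\ge0$$
for a small fixed $\vartheta>0$.

At $\sigma=0$ we have $u\le C\delta^4\Lambda^2\le C\delta^2M_1$. At $x=s_1/\varepsilon$ we have $u\le C\delta^{-2}M_2$. By comparison, $u\le C\delta^2M_1+C\delta^{-2}M_2$. With $\bar s=(s_1+s_*)/2$, this gives
$$\delta^{-4}u\le C\Lambda e^{-\vartheta(\sigma+\Lambda/3)}+C\delta^{-6}e^{-c/\delta^2}\qquad(x\ge\bar s/\varepsilon,\ \sigma\ge2).$$
Since $\Lambda\to(1+\xi^2)^{1/2}$, the limit satisfies
$$P\le Ce^{-c(\tau+|\xi|)}\qquad(\tau\ge\tau_1+2).\tag{24}$$
Also $\Lambda\ge c\min(|\xi|,\delta^{-2})$. Both terms in (10) are therefore uniformly small outside a large bounded set of $(\xi,\tau)$, and on that set we have already proved convergence. As $\tau_1$ is arbitrary, (10) follows. ∎

**Proof of Theorem 3.** The key is a reflection symmetry of the limiting problem, which the cone itself does not have.

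*The final state.* As $\tau\to\infty$, $U$ increases to a positive solution of $Q''=Q(Q+\xi)$. The function $\hat Q=Q+\xi$ satisfies $\hat Q''=Q\hat Q$ and is positive for $\xi\ge0$.

If $\hat Q$ were negative somewhere, concavity would keep it negative further to the left. Since $Q\ge1$ far to the left, $|\hat Q|$ would grow exponentially, contradicting $\hat Q\ge\xi$. Thus $\hat Q\ge0$. Both functions grow at most linearly, so their equations force $\hat Q(-\infty)=0$ and $Q(+\infty)=0$. Hence $S=2Q+\xi$ solves (11).

The difference $d$ of two solutions $S_1,S_2$ of (11) satisfies $d''=\frac12(S_1+S_2)d$ and vanishes at infinity, so $d=0$. Therefore $S$ is unique and even, which means
$$Q(-\xi)=Q(\xi)+\xi.\tag{25}$$

Moreover, $S''=2Q(\xi)Q(-\xi)>0$. Thus $\chi_0$ is even, and $\chi_0''=(S-\mu_0)\chi_0$ changes sign exactly once on $\xi>0$. It follows that $\chi_0$ has a unique, nondegenerate maximum at $0$.

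The function $(\xi^2+2^{2/3})^{1/2}$ is a supersolution of (11). Therefore
$$|\xi|\le S\le2^{1/3}+2^{-4/3}\xi^2 .$$
The two lowest eigenvalues for the potential $|\xi|$ are $1.018\ldots$ and $2.338\ldots$, given by the first zeros of $\mathrm{Ai}'$ and $\mathrm{Ai}$. For the harmonic potential they are $3\cdot2^{-2/3}$ and $5\cdot2^{-2/3}$. The min–max principle gives the stated bounds.

*Absence of overshoot.* Let $Z=Q-U\ge0$, and let a superscript minus denote reflection in $\xi$. On $\xi>0$, define
$$Y=Z^--Z=\xi+U-U^-,$$
where we used (25). Then
$$Y_\tau=Y_{\xi\xi}-(U+U^-)Y,\qquad Y(0,\tau)=0.\tag{26}$$

The function $-Y$ is at most $Q$, which is bounded on $\xi>0$. Where $Y<0$ we have $U^-\ge-Y$, so $(-Y)_\tau\le(-Y)_{\xi\xi}-Y^2$. Comparison gives $-Y\le1/(\tau-\tau_3)$ for every $\tau_3<\tau$, and hence $Y\ge0$. By (9c), $Y\to\xi$ locally as $\tau\to-\infty$. The strong maximum principle then gives $Y>0$.

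Since $U$ increases in time, $Y(\xi,\tau+h)-Y(\xi,\tau)$ is a subsolution of the heat equation wherever it is positive. It is at most $U(\xi,\tau+h)$, which tends to zero uniformly on $\xi\ge0$ as $\tau\to-\infty$. It is therefore nonpositive, so that $P^--P=-Y_\tau\ge0$.

Differentiating (26) shows that $-Y_\tau$ satisfies the same equation with the positive source $(P+P^-)Y$. Hence $P^->P$ on $\xi>0$, and Hopf's lemma gives $P_\xi(0,\tau)<0$. This proves the first assertion.

*Late times.* By (24), $0\le Z\le Ce^{-c(\tau+|\xi|)}$ for $\tau\ge0$. The equations for $P$ and $Y$ can be written as
$$P_\tau=-HP+2ZP,\qquad Y_\tau=-HY+(Z+Z^-)Y.$$

Gronwall's inequality bounds $e^{\mu_0\tau}\|P\|_{L^2}$. The quantity $e^{\mu_0\tau}\langle P,\chi_0\rangle$ is positive and nondecreasing, so it has a positive limit. By Duhamel's formula and the spectral gap, the orthogonal part of $P$ is $o(e^{-\mu_0\tau})$. Parabolic smoothing then gives (12), together with local convergence of all derivatives.

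The same argument applies to $Y$ on the half-line with a Dirichlet condition. There the lowest eigenvalue is $\mu_1$, with an eigenfunction $\chi_1>0$ for which $\chi_1'(0)>0$. Thus $e^{\mu_1\tau}Y\to c_2\chi_1$ with $c_2>0$, locally with all derivatives. Since $P_\xi(0,\tau)=\frac12Y_{\xi\tau}(0,\tau)$,
$$P_\xi(0,\tau)\sim-\tfrac12\mu_1c_2\chi_1'(0)e^{-\mu_1\tau},\qquad P_{\xi\tau}(0,\tau)\sim-\mu_1P_\xi(0,\tau).$$

By (12), the crest is eventually unique and tends to $0$. Between $\xi_p$ and $0$,
$$P_{\xi\xi}\sim c_0\chi_0''(0)e^{-\mu_0\tau},\qquad P_{\xi\xi\tau}\sim-\mu_0P_{\xi\xi}.$$
The condition $P_\xi(\xi_p,\tau)=0$ gives $\xi_p\sim-P_\xi(0,\tau)/P_{\xi\xi}$, which is the first relation in (13). Differentiating this condition gives
$$\frac{d\xi_p}{d\tau}=-\frac{P_{\xi\tau}(\xi_p,\tau)}{P_{\xi\xi}(\xi_p,\tau)}\sim-(\mu_1-\mu_0)\xi_p .\qquad∎$$

**Relation to the experiment.** For the law (1), the scale (6) becomes
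$$\ell=\left[\frac{4D^2(x_0-x_s)}{v_0^2}\right]^{1/3}.$$
Reference [2] reports $x_0-x_s=2.8$ mm and $v_0=0.047$ mm/s. Assuming the typical value $D=2\times10^{-3}$ mm$^2$/s, we obtain $\ell\approx0.27$ mm and $t_0\approx37$ s. The decay time $t_0/\mu_0$ then lies between about 20 and 37 s. These scales are large enough to observe. The dependences $\ell\propto a^{-1/3}$ and $t_0\propto a^{-2/3}$ could be tested with capillaries of different taper.

The velocity data alone do not identify the wall mechanism. Suppose the protons are uniform and the wall weakly absorbs the activator. For $\kappa r/D\ll1$, Eq. (3) gives $g\simeq R(s,0,0)-2\kappa/r$, and (1) results again.

Model (2) is not the full Oregonator. It omits the bromide threshold and the diffusion and slow reduction of the catalyst. The numbers above are therefore only order-of-magnitude estimates for the liquid experiment, and a medium with an immobilized catalyst would be a closer test. Disappearance here means the extinction of the activator pulse. The later return to the reduced state, and the drift of the stopping point from wave to wave, are not covered.

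## Conclusion

For activator–inhibitor waves of the type (2), slowing, stopping, and disappearance all follow from the reaction–diffusion equations in the three-dimensional capillary. The local velocity law holds up to a few lengths $\ell$ from the critical radius. From there on, every such wave follows the same profile $P$ in the limit of slow narrowing. A reflection symmetry brings the crest of this profile to rest exactly at the critical radius, with the linear law (14), while its height decays at the rate $\mu_0/t_0$.

The same analysis may serve as a starting point for other signals that fade in tapered structures.
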